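\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\calL}{\mathcal{L}}
\renewcommand{\d}{\,{\rm d}}

\begin{document}

\title{\bf On Equilibrium Uniqueness in Large Population Games: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{mu} show that a Bayesian game with linear best responses and a measure space of agents has at most one equilibrium, under any information, if the numerical range of its payoff structure lies below one.
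Their proof uses reproducing kernel Hilbert spaces, a measurable Mercer theorem, and an infinite-dimensional Schur product theorem.
We derive the result in a few lines from Parseval's identity, and we drop their joint measurability hypothesis on the two equilibria.
We prove the converse part of their theorem with signals made of coin tosses.
That part is false as printed when an atom of the population may put a large weight on itself.
We give a counterexample and prove it whenever these weights are at most one, hence for every atomless population.
We also reduce their result on the optimality of targeted disclosure to a single identity.
\end{abstract}

\section{Introduction}

\subsection{Monotonicity without Sample Paths}

In a game with finitely many agents and linear best responses, there is a short argument for uniqueness that works under every information structure.

\begin{example} \label{ex_finite}
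Agent $t \in \{1,\ldots,n\}$ plays $f(t) = \E_t[\sum_s r_{ts} f(s) + \theta(t)]$, where $\E_t$ conditions on her signal.
The difference $h$ of two square-integrable equilibria satisfies $h(t) = \E_t[\sum_s r_{ts}h(s)]$.
Multiplying by $h(t)$, taking expectations and summing gives
\[
\E\Big[\sum_t h(t)^2 - \sum_{s,t} r_{ts}h(t)h(s)\Big] = 0.
\]
If the quadratic form in brackets is positive definite, then $h=0$ almost surely.\footnote{This is the monotonicity argument of \citet{rosen}. \citet{ui} develops it for Bayesian games, extending the team theorem of \citet{radner}.}
\hfill $\triangle$
\end{example}

The last step applies the quadratic form to each realization of $h$.
With a continuum of agents, a realized action profile need not be measurable \citep{judd}, so this step is unavailable.
\citet{mu}, henceforth MU, define aggregates by the integral of \citet{pettis} and work with the correlation kernel of $h$.
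They expand this kernel by the Mercer theorem of \citet{ss}, control the expansion in a reproducing kernel Hilbert space, and bound the eigenvalues of a Hadamard product (their Lemmas 5--9).

We keep the argument of Example~\ref{ex_finite}, but apply the quadratic form to the \emph{coordinates} $t \mapsto \E[e_i h(t)]$ of $h$ in an orthonormal basis $\{e_i\}$ of random variables.
Coordinates are measurable, and the Pettis integral acts on each of them as an ordinary integral.
The basis may be uncountable, but Bessel's inequality shows that only countably many coordinates affect any aggregate.\footnote{Splitting a weakly measurable process into a countable-dimensional aggregate part and an idiosyncratic remainder is an old idea; see \citet{alnajjar} and the critical discussion in \citet{ks}. We use no result from these papers.}

\subsection{Uniqueness and Disclosure in Large Population Games}

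Proposition~\ref{prop_unique} treats the main theorem of MU, their Proposition 6.
Its first part is uniqueness under a bound on the numerical range.
MU compare two equilibria whose cross moments are jointly measurable, whereas we compare any two.
The proof involves neither spectral theory nor compactness.\footnote{Uniqueness in graphon games is often obtained by contraction, as in \citet{po} and \citet{nt}. This requires a bound on strategic substitutes, which MU do not impose. \citet{miyashita} proves generic uniqueness among affine profiles in Gaussian games. He also mentions an appendix that indicates, without a full treatment, how the argument of \citet{ui} may extend to a continuum; we have not seen that appendix. The only earlier proof of the general theorem known to us is MU's.}

The second part says that an eigenvalue $\lambda \ge 1$ causes non-existence or multiplicity under some signal structure.
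We retain MU's idea of diluting the eigenvalue by the factor $1/\lambda$, and implement it by showing a coin toss to a random part of the population.\footnote{Revealing a signal to each agent with some probability is the partial publicity of \citet{ch}.}
Here MU's statement needs a correction, since it fails in a one-agent game (Example~\ref{ex_atom}).
The hypothesis we add holds automatically if the population is atomless, or if it is finite and no agent's own action enters her aggregate.

Proposition~\ref{prop_tg} treats MU's other principal result, the global optimality of targeted disclosure.
One identity replaces their analysis of three parameter regions.

Section~\ref{sec_pettis} recalls the integral, Sections~\ref{sec_eq} and~\ref{sec_info} state the two propositions, and Section~\ref{sec_conc} concludes.
The appendixes contain complete proofs, none of which invokes a result of MU.

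\section{Pettis Integral} \label{sec_pettis}

Let $(T,\Sigma,\nu)$ be a complete measure space with $\nu(T)=1$.
We write $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$ for the inner product and norm of the real space $\calL_2(\nu)$.
Let $X$ be the Hilbert space of square-integrable real random variables on some probability space, with $\langle x,y\rangle = \E[xy]$ and norm $\|\cdot\|$.
Neither space is assumed separable.
As in MU, a process $f:T\to X$ is \emph{regular} if it has two properties.

\begin{enumerate}[\rm (Q1).]
\item $\langle f(s),f(t)\rangle$ is a $\Sigma\otimes\Sigma$-measurable function of $(s,t)$.
\item $\|f(t)\|^2$ is an integrable function of $t$.
\end{enumerate}

The following standard lemma makes aggregates well defined.\footnote{Compare Proposition 1 of MU, who trace the measurability argument to \citet{alnajjar}.}

\begin{lemma} \label{lem_pettis}
Let $f$ be regular. Then $\langle y,f(\cdot)\rangle \in \calL_2(\nu)$ for all $y\in X$.
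For each $\psi\in\calL_2(\nu)$, there is a unique element $\int\psi f\d\nu$ of $X$, the Pettis integral of $\psi f$, such that
\begin{equation} \label{pettis}
\Big\langle y,\int\psi f\d\nu\Big\rangle = \int\psi(s)\langle y,f(s)\rangle\d\nu(s), \quad \forall y\in X.
\end{equation}
\end{lemma}

A conditional expectation $P$ is an orthogonal projection on $X$.
Replacing $y$ by $Py$ in \eqref{pettis} shows that $P$ can be taken under the integral sign.

\section{Equilibrium Analysis} \label{sec_eq}

\subsection{Setup}

We use the model of MU.
Agent $t\in T$ has a state $\theta(t)$, where $\theta:T\to X$ is regular.
She observes a signal $x(t)$ with values in an arbitrary measurable space, and we put $\E_t=\E[\,\cdot\mid x(t)]$.
The states and signals form the \emph{information environment}.
When a signal structure is being chosen, the probability space may be enlarged by independent noise, as in MU.

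A \emph{payoff structure} is a jointly measurable $R:T^2\to\R$ with $R(t,\cdot)\in\calL_2(\nu)$ for every $t$ and $\|R\|_2^2\coloneqq\iint R^2\d\nu\d\nu<\infty$.
For $\phi\in\calL_2(\nu)$, let
\[
\bR\phi(t)\coloneqq\int R(t,s)\phi(s)\d\nu(s).
\]
This is defined at every $t$, and it vanishes at every $t$ if $\phi=0$ almost everywhere.
The Cauchy--Schwarz inequality gives $\|\bR\phi\|_\nu\le\|R\|_2\|\phi\|_\nu$.

\begin{definition}
A \emph{strategy profile} is a process $f$ such that each $f(t)$ is $x(t)$-measurable.
It is an \emph{equilibrium} if it is regular and, for every $t\in T$,
\begin{equation} \label{br}
f(t)=\E_t[F(t)+\theta(t)], \quad\text{where}\quad F(t)\coloneqq\int R(t,s)f(s)\d\nu(s).
\end{equation}
\end{definition}

MU consider the following bounds on the numerical range and on the eigenvalues.\footnote{Their displayed Rayleigh quotient has $\|\phi\|_\nu$ in the denominator, which we read as $\|\phi\|_\nu^2$. The literal reading would force $\langle\phi,\bR\phi\rangle_\nu\le0$ by scaling, a special case of (R1).}

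\begin{enumerate}[\rm (R1).]
\item $\langle\phi,\bR\phi\rangle_\nu<\|\phi\|_\nu^2$ for every non-zero $\phi\in\calL_2(\nu)$.
\item $\bR$ has no real eigenvalue $\lambda\ge1$.
\end{enumerate}

An \emph{atom} is a set $A$ of positive measure whose measurable subsets all have measure $0$ or $\nu(A)$.
For the second part of the theorem only, we bound the weight that an atom puts on itself.

\begin{enumerate}
\item[(R0).] $d_A\coloneqq\nu(A)^{-1}\int_A\int_A R\d\nu\d\nu\le1$ for every atom $A$.
\end{enumerate}

This is vacuous if $\nu$ is atomless. In a finite population it reads $R(t,t)\nu(\{t\})\le1$.

\subsection{Uniqueness of Equilibrium}

\begin{proposition} \label{prop_unique}
Let $R$ be a payoff structure.
\begin{enumerate}[\rm i).]
\item If {\rm (R1)} holds, then in every information environment, any two equilibria $f$ and $g$ satisfy $\E|f(t)-g(t)|^2=0$ for all $t\in T$.
\item If {\rm (R2)} fails and {\rm (R0)} holds, then for every state process there is a signal structure under which the game has either no equilibrium or a continuum of equilibria.
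\end{enumerate}
\end{proposition}

For the first part, let $h_i$ be the coordinates of $h=f-g$, and let $J$ index those that are non-zero in $\calL_2(\nu)$.
The proof consists of integrating the two ends of
\[
\sum_{i\in J}h_i(t)^2\le\|h(t)\|^2=\sum_{i\in J}h_i(t)\,\bR h_i(t).
\]
The result contradicts (R1) unless $J$ is empty, and then the right-hand side is zero for every agent.

For the second part, consider $T=[0,1]$ with Lebesgue measure, and let $\bR\phi=\lambda\phi$.
Toss a fair coin $z=\pm1$.
Independently across agents, let $x(t)=z$ with probability $1/\lambda$, and let $x(t)=0$ otherwise.
If each agent $s$ adds $\lambda\phi(s)x(s)$ to her action, then $F(t)$ moves by $\lambda\phi(t)z$.
Since $\E_t[z]=x(t)$, the best response of agent $t$ moves by $\lambda\phi(t)x(t)$, which is the amount she added.
On an atom, the probability has to be adjusted for the weight $d_A$.
The next example shows that the constant $1$ in (R0) cannot be raised.

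\begin{example} \label{ex_atom}
Let $T=\{t\}$ and $R(t,t)=\lambda>1$, so that (R2) fails.
Then \eqref{br} reads $f(t)=\lambda f(t)+\E_t[\theta(t)]$, which has exactly one solution under every signal structure.
Hence the second part is false without (R0), which is how MU state it.
Their proof integrates the formula $\E_t[x(s)]=x(t)/\lambda$ over all $s$, although it fails at $s=t$, a point that may carry positive mass.
\hfill $\triangle$
\end{example}

\begin{remark}
If $R$ is symmetric, then $\bR$ is compact and self-adjoint, so the supremum of its Rayleigh quotients is an eigenvalue whenever it is positive.
Thus (R1) and (R2) coincide, and we recover MU's conclusion that (R1) cannot be weakened for undirected payoff structures, subject to (R0).
\end{remark}

\section{Application to Information Design} \label{sec_info}

\subsection{Designer's Problem}

Let $T=[0,1]$ with Lebesgue measure and $R\equiv r<1$.
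All agents share a state $\theta$ with mean $0$ and variance $1$.
An \emph{equilibrium moment} is a pair of square-integrable functions $\xi:T^2\to\R$ and $\zeta:T\to\R$, with $\xi$ symmetric, such that
\begin{gather}
\xi(t,t)=r\int\xi(t,s)\d s+\zeta(t), \label{obed}\\
\sum_{j,k=1}^n y_jy_k\,\xi(t_j,t_k)+2y_0\sum_{j=1}^n y_j\zeta(t_j)+y_0^2\ge0 \label{pos}
\end{gather}
for all $n$, all $t,t_1,\ldots,t_n\in T$ and all $y_0,\ldots,y_n\in\R$.
Every equilibrium $f$ yields such a pair, namely $\xi(s,t)=\operatorname{Cov}[f(s),f(t)]$ and $\zeta(t)=\operatorname{Cov}[f(t),\theta]$.
Indeed, \eqref{obed} is the covariance of \eqref{br} with $f(t)$, and the left-hand side of \eqref{pos} is a variance.
Given $u,v,w\in\R$, the designer's objective is
\[
V(\xi,\zeta)\coloneqq u\iint\xi(s,t)\d s\d t+v\int\xi(t,t)\d t+w\int\zeta(t)\d t.
\]
Its supremum over all equilibrium moments is denoted by $V^*$.

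\subsection{Targeted Disclosure}

\emph{Targeted disclosure} to a measurable set $M$ is the signal structure $x(t)=\1_M(t)\theta$.
Put $\alpha=v+w$, $\beta=rw-u$, and
\[
V_{\rm tg}(m)\coloneqq\frac{\alpha m-\beta m^2}{(1-rm)^2},\quad m\in[0,1].
\]

\begin{proposition} \label{prop_tg}
Targeted disclosure to a set of measure $m$ has a unique equilibrium, whose value is $V_{\rm tg}(m)$.
Every equilibrium moment has value $\tau V_{\rm tg}(m)$ for some $\tau,m\in[0,1]$.
Consequently, $V^*=\max_{m\in[0,1]}V_{\rm tg}(m)$.
\end{proposition}

The last assertion is Proposition 7 of MU.
In the proof, $m$ is the ratio of the average covariance of actions to their average variance.\footnote{For symmetric Gaussian outcomes this is the correlation between two agents' actions, a parameter used by \citet{bm}. The case $\tau=1$ is reminiscent of the noise-free outcomes of \citet{bhm}. We apply the same parametrization to population averages, with no symmetry or normality.}

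\section{Concluding Comments} \label{sec_conc}

The uniqueness theorem of MU follows from the finite-population argument once sample paths are replaced by coordinates.
Information enters only through the fact that $\E_t$ is an orthogonal projection, and (Q1) enters only through the measurability of coordinates.
Like MU, we do not assert that an equilibrium exists in an arbitrary information environment.

\appendix

\begin{center}
\Large\bf Appendix
\end{center}

\section{Proof for Section \ref{sec_pettis}}

\subsection*{Proof of Lemma \ref{lem_pettis}}

The vectors $y$ for which $\langle y,f(\cdot)\rangle$ is measurable form a linear subspace of $X$.
It is closed, because pointwise limits of measurable functions are measurable.
It contains every $f(s)$ by (Q1), and it contains every vector orthogonal to all of them.
Hence it equals $X$.
Since $|\langle y,f(s)\rangle|\le\|y\|\|f(s)\|$, (Q2) shows that $\langle y,f(\cdot)\rangle\in\calL_2(\nu)$ and that the right-hand side of \eqref{pettis} is a bounded linear functional of $y$.
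The Riesz representation theorem completes the proof.
\hfill {\it Q.E.D.}

\section{Proof for Section \ref{sec_eq}}

\subsection*{Proof of Proposition \ref{prop_unique}}

\subsubsection*{Sufficiency}

Let $f,g$ be equilibria with aggregates $F,G$, and put $h=f-g$ and $H=F-G$.
Take an orthonormal basis $\{e_i\}_{i\in I}$ of $X$ and let $h_i(t)=\langle e_i,h(t)\rangle$.
By Lemma~\ref{lem_pettis}, $h_i\in\calL_2(\nu)$ and $\langle e_i,H(t)\rangle=\bR h_i(t)$ for every $t$.

By Bessel's inequality, every finite sum of the $h_i(t)^2$ is at most the integrable function $2\|f(t)\|^2+2\|g(t)\|^2$.
Thus $\sum_{i\in I}\|h_i\|_\nu^2<\infty$, and $J\coloneqq\{i:\|h_i\|_\nu>0\}$ is countable.
For $i\notin J$, the function $\bR h_i$ vanishes everywhere.
By \eqref{br}, $h(t)=\E_t[H(t)]$ is an orthogonal projection of $H(t)$, so Parseval's identity gives
\begin{equation} \label{key}
\sum_{i\in J}h_i(t)^2\le\|h(t)\|^2=\langle h(t),H(t)\rangle=\sum_{i\in J}h_i(t)\,\bR h_i(t),\quad\forall t\in T.
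\end{equation}
The two series can be integrated term by term, since $\int|h_i\,\bR h_i|\d\nu\le\|R\|_2\|h_i\|_\nu^2$ is summable.
This yields
\[
\sum_{i\in J}\big(\|h_i\|_\nu^2-\langle h_i,\bR h_i\rangle_\nu\big)\le0.
\]
Every term is strictly positive by (R1), so $J$ is empty.
Now \eqref{key} gives $\|h(t)\|^2=0$ for every $t$.

\subsubsection*{Necessity}

It is enough to find signals independent of the states, and a regular strategy profile $h$ with mean zero that is non-zero on a set of positive measure, such that
\begin{equation} \label{hom}
h(t)=\E_t\Big[\int R(t,s)h(s)\d\nu(s)\Big],\quad\forall t\in T.
\end{equation}
Indeed, suppose that an equilibrium $f$ exists under these signals, and let $\mu(t)=\E[f(t)]$.
Then $\mu\in\calL_2(\nu)$, and taking expectations in \eqref{br} gives $\mu(t)=\bR\mu(t)+\E[\theta(t)]$.
Since $\E_t[\theta(t)]=\E[\theta(t)]$, the profiles $\mu+\gamma h$ with $\gamma\in\R$ all satisfy \eqref{br}.
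They are distinct, and they are regular because their second moments are $\mu(s)\mu(t)+\gamma^2\E[h(s)h(t)]$.

Let $\phi$ be an eigenfunction with eigenvalue $\lambda\ge1$.
Replacing $\phi$ by $\lambda^{-1}\bR\phi$, we have $\bR\phi(t)=\lambda\phi(t)$ for every $t$.

\medskip\noindent{\it Groups.}
We partition $T$ into groups, writing $[t]$ for the group of $t$, so that $\{(s,t):s\in[t]\}$ is jointly measurable.
For the Lebesgue interval or a finite population, singletons will do.
In general, we use two standard facts: $T$ is a disjoint union of countably many atoms and an atomless part, and every atomless set splits into two sets of equal measure \citep[Section 1.12]{bogachev}.
A measurable function is almost everywhere constant on an atom.
After moving a null set to the atomless part, we may therefore assume on each atom $A$ that $\phi$ is constant and $\int_AR(t,s)\d\nu(s)=d_A$.
Each of these atoms is a group.
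Bisect the atomless part repeatedly, and group together the agents who are never separated.
These groups are null, and the relation of never being separated is a countable intersection of finite unions of measurable rectangles.
With $d=d_A$ on each atom $A$ and $d=0$ elsewhere, we obtain
\begin{equation} \label{own}
\int_{[t]}R(t,s)\phi(s)\d\nu(s)=d(t)\phi(t),\quad\forall t\in T.
\end{equation}

\medskip\noindent{\it Signals.}
Let $z=\pm1$ be a fair coin independent of the states.
If $d_A=1$ for some $A$, then $x(t)=h(t)=\1_A(t)z$ has all the required properties.
Otherwise $\sup d<1$, by (R0) and the Cauchy--Schwarz bound $\sum_Ad_A^2\le\|R\|_2^2$.
Hence
\[
q\coloneqq1+\frac{\lambda-1}{1-d}
\]
is bounded, is at least $1$, is constant on groups, and satisfies $\lambda+(q-1)d=q$.
Give each group a $\{0,1\}$-valued variable with mean $1/q$, these variables being independent of one another, of $z$, and of the states.
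Write $\epsilon(t)$ for the variable of $[t]$, and set
\[
x(t)=\epsilon(t)z \quad\text{and}\quad h(t)=q(t)\phi(t)x(t).
\]
We have $x(s)=x(t)$ for $s\in[t]$, and $\E_t[x(s)]=\E_t[z]/q(s)=x(t)/q(s)$ for $s\notin[t]$.
Therefore
\begin{equation} \label{cond}
\E_t[h(s)]=\big(1+(q(t)-1)\1_{[t]}(s)\big)\phi(s)x(t).
\end{equation}
Multiplying by $h(t)$ and taking expectations gives
\[
\E[h(s)h(t)]=\big(1+(q(t)-1)\1_{[t]}(s)\big)\phi(s)\phi(t).
\]
So $h$ is regular, and it is non-zero wherever $\phi$ is. It has mean zero because $z$ does.
Finally, integrating \eqref{cond} against $R(t,\cdot)$ and using \eqref{own},
\begin{equation} \label{final}
\E_t\Big[\int R(t,s)h(s)\d\nu(s)\Big]=\big(\lambda+(q(t)-1)d(t)\big)\phi(t)x(t)=h(t),
\end{equation}
which is \eqref{hom}.
\hfill {\it Q.E.D.}

\begin{remark}
On an atom where $(\lambda-1)\phi=0$, the choice $q=1$ satisfies \eqref{final} whatever the value of $d_A$.
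Thus (R0) is needed only on the remaining atoms, and not at all if $\lambda=1$.
This covers every case in which the term overlooked by MU (see Example~\ref{ex_atom}) vanishes.
\end{remark}

\section{Proof for Section \ref{sec_info}}

\subsection*{Proof of Proposition \ref{prop_tg}}

Given an equilibrium moment, put $a=\int\xi(t,t)\d t$, $b=\iint\xi(s,t)\d s\d t$ and $c=\int\zeta(t)\d t$.
By \eqref{obed}, $a$ is finite and $c=a-rb$, so that $V(\xi,\zeta)=\alpha a-\beta b$.

Under targeted disclosure to a set $M$ of measure $m$, consider $f(t)=\1_M(t)\theta/(1-rm)$.
Then $F(t)+\theta=\theta/(1-rm)$, whose conditional expectation given $x(t)$ is $f(t)$.
So $f$ is an equilibrium.
It is unique by Proposition~\ref{prop_unique}, since $r<1$ implies (R1).
It has $a=m/(1-rm)^2$ and $b=m^2/(1-rm)^2$, so its value is $V_{\rm tg}(m)$.

For an arbitrary equilibrium moment, we claim that $c^2\le b\le a$.
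The second inequality follows by integrating $2\xi(s,t)\le\xi(s,s)+\xi(t,t)$, a case of \eqref{pos}.
For the first, take $y_0=-c$ and $y_1=\cdots=y_n=1/n$ in \eqref{pos}, and integrate over $t_1,\ldots,t_n$.
This gives $b+(a-b)/n-c^2\ge0$, and we let $n\to\infty$.

If $b=0$, then $c=a=0$ and $V(\xi,\zeta)=0=V_{\rm tg}(0)$.
Otherwise $m\coloneqq b/a$ and $\tau\coloneqq c^2/b$ lie in $[0,1]$.
From $c=a(1-rm)$ we get $a=\tau m/(1-rm)^2$, and hence
\[
V(\xi,\zeta)=a(\alpha-\beta m)=\tau V_{\rm tg}(m).
\]
This is at most the maximum of the continuous function $V_{\rm tg}$, because that maximum is at least $V_{\rm tg}(0)=0$.
\hfill {\it Q.E.D.}

\end{document}
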